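# A short proof of the time-domain modal expansion for elastic metamaterial quasiparticles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Gao and Liu expanded the low-frequency part of an elastic pulse, scattered by a small ball of negative material, in damped resonant modes. We give a short proof that stays on the real frequency axis. Without frequency truncation their expansion is an exact identity, and truncation costs one integration by parts. We also prove the expansion for the exact solution of the transmission problem. The original statement needs two corrections, one to a sign and one to the range of the error bound. We show that both are necessary.

## 1. Previous work and what is new

Chen, Gao and Liu [CGL, Theorem 4.10] consider a pulse scattered by a ball of radius $\delta$ with negative, dispersive Lamé parameters. Their theorem concerns the part of the scattered field with frequencies $|\omega|\le\rho$. This part is small before the pulse can arrive, and close to a finite sum of damped modes after the pulse has passed.

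Their proof first replaces the field by a finite modal sum, using expansions of layer potentials, decay of modal coefficients and spectral perturbation theory. It then writes out the Kupradze matrix and its gradient entry by entry, applies the residue theorem, and estimates four pressure/shear terms on each of two semicircles. This contour method comes from [AMV] and [BMV], and is also used in [CGLL]. I know of no other proof of the theorem.

This paper contributes the following.

1. **A simpler proof** (§§3–4). Each mode is a compactly supported pulse convolved with a one-sided exponential. No contours, residues or arc estimates are needed, and pressure and shear waves are treated together.
2. **A stronger result.** The cutoff $\rho$ need not equal the resonance radius, and only two of the mode families contribute. In [CGL] the boundary datum is assumed to equal its leading Taylor term. In §5 we remove this assumption and treat the exact scattered field.
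3. **Two corrections** (§§2 and 6). The resonant sum is printed with the wrong sign. The printed error $O(\delta^4\rho^{-M})$ is false for fixed $\rho$ as $\delta\to0$, where the sharp power is $\delta^3$. We prove the $\delta^3$ bound in general, and the printed bound whenever $\rho$ is at least a fixed positive power of $1/\delta$.

The ingredients are classical. Formula (7) is Stokes' solution; see [AR, Ch. 4]. Mayergoyz, Zhang and Miano [MZM] wrote plasmon amplitudes as time convolutions. The strain operator in §5 and its action on constants go back to Eshelby [E], and volume integral equations are used for the Maxwell analogue in [AMV]. No lemma of [CGL] is used.

## 2. Setting and statement

### The scattering problem

Let $\mu>0$ and $3\lambda+2\mu>0$. Write $\nabla^s$ for the symmetric gradient, and put
$$\mathsf Ce=\lambda(\operatorname{tr}e)I+2\mu e,\qquad Lu=\operatorname{div}\mathsf C\nabla^su,\qquad c_s=\sqrt\mu<c_p=\sqrt{\lambda+2\mu}.$$
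The outgoing fundamental solution of $L+\omega^2$ is the Kupradze matrix
$$\Gamma^\omega(y)=-\frac{e^{i\omega r/c_s}}{4\pi\mu r}I+\frac1{4\pi\omega^2}\nabla\nabla\frac{e^{i\omega r/c_p}-e^{i\omega r/c_s}}r,\qquad r=|y|.$$

The particle $D$ is the ball with centre $z$, radius $\delta\le1$ and outer normal $\nu$. Its Lamé parameters are $c(\omega)(\lambda,\mu)$, where $c(\omega)=-\alpha+i\beta\omega$.

The signal $\hat f\in C^\infty(\mathbb R)$ is supported in $[0,\ell]$. Its Fourier transform is $f(\omega)=\frac1{2\pi}\int\hat f(t)e^{i\omega t}dt$. A source at $s\notin\overline D$ with polarisation $p\in\mathbb R^3$ emits $u^{\rm in}=f(\omega)\Gamma^\omega(\cdot-s)p$.

In weak form, the transmission problem of [CGL] asks for an outgoing $u^{\rm sca}\in H^1_{\rm loc}(\mathbb R^3)^3$ with
$$(L+\omega^2)u^{\rm sca}=(1-c)\operatorname{div}\big(1_D\,\mathsf C\nabla^s(u^{\rm in}+u^{\rm sca})\big).\tag{1}$$
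Outgoing means that $u^{\rm sca}$ is the convolution of the right side with $\Gamma^\omega$. For an observation point $x\notin\overline D$, put
$$P_\rho u(x,t)=\int_{-\rho}^{\rho}u(x,\omega)e^{-i\omega t}d\omega,$$
$$t_0^-=\frac{|z-s|+|x-z|-\delta}{c_p}-\ell,\qquad t_0^+=\frac{|z-s|+|x-z|+\delta}{c_s}+\ell .$$

### The modes

Let $S^\omega\varphi=\int_{\partial D}\Gamma^\omega(\cdot-y)\varphi(y)\,dS(y)$. The interior traction $(\mathsf C\nabla^sS^0\varphi)\nu$ equals $(-\frac12+K^*)\varphi$, where $K^*$ is the static Neumann–Poincaré operator. Its spectrum is needed to state the theorem. Like [CGL], we quote it from Deng, Li and Liu [DLL, Lemma 3.2 and Theorem 3.1].

Put $X=(y-z)/\delta$, and let $Y_n$ range over the homogeneous harmonic polynomials in $X$ of degree $n$. Then $L^2(\partial D)^3$ is the orthogonal sum of the following spaces, for $n\ge1$. On each of them $\frac12-K^*$ is the scalar $\kappa$ shown.

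| Space | Fields | $\kappa$ |
|---|---|---|
| $\mathbf T_n$ | $\nabla Y_n\times X$ | $\dfrac{n-1}{2n+1}$ |
| $\mathbf M_n$ | $\nabla Y_n$ | $\dfrac{2(n-1)((n+1)\lambda+(3n+2)\mu)}{(\lambda+2\mu)(4n^2-1)}$ |
| $\mathbf N_n$ | $(2n-1)Y_{n-1}X-\nabla Y_{n-1}$ | $\dfrac{(2n^2+1)\lambda+2(n^2-n+1)\mu}{(\lambda+2\mu)(4n^2-1)}$ |

These numbers vanish on $\mathbf T_1$ and $\mathbf M_1$ and are otherwise positive. The third sequence has the smallest limit, which is positive, and approaches it from below. Hence the positive values have a minimum $\kappa_*\in(0,\frac15]$.

For $N$ large, the hypothesis of [CGL], that $\beta>0$ and $\alpha>(1-\kappa)/\kappa$ for all positive $\kappa$ with $n\le N$, therefore reads
$$\beta>0,\qquad\alpha>0,\qquad \Delta:=\kappa_*-\frac1{1+\alpha}>0.\tag{2}$$

Choose real orthonormal bases of these spaces. Call their elements $\varphi_j$, with corresponding values $\kappa_j$. Define
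$$a(y)=\nabla^s_y\big(\Gamma^\omega(y-s)p\big),\qquad a_z=a(z),\qquad F^\omega=\delta(1-c)f\,(\mathsf Ca_z)\nu .$$
This $F^\omega$ is the datum assumed in [CGL, Theorem 4.10]. The field whose poles and residues are computed there is
$$u^{\rm mod}(x,\omega)=\sum_{j:\,n\le N}\frac{g_j(\omega)}{\tau_j(\omega)},\qquad g_j=\frac1\delta\langle F^\omega,\varphi_j\rangle\,S^\omega\varphi_j(x),\qquad\tau_j=(1-c)\kappa_j-1.\tag{3}$$
The variant with perturbed denominators is covered at the end of §6.

For $\kappa_j>0$ we have
$$\tau_j=\beta\kappa_j(\gamma_j-i\omega),\qquad\gamma_j=\frac{(1+\alpha)\kappa_j-1}{\beta\kappa_j}>0 .$$
The polariton resonances are the points $-i\gamma_j$. In [CGL], $-\gamma_j$ is denoted $\Omega''_{i,n}$. Set $U(x,t)=0$ for $t\le t_0^-$, and
$$U(x,t)=\sum_{j:\,n\le N,\ \kappa_j>0}\frac{2\pi}{\beta\kappa_j}\,g_j(-i\gamma_j)\,e^{-\gamma_jt}\qquad\text{for }t\ge t_0^+.\tag{4}$$

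### The result

Choose $d>0$ so that $|x-y|$ and $|s-y|$ lie in $[d,1/d]$ for all $y\in\overline D$. Constants may depend on $\lambda,\mu,\hat f,p,d$, a positive lower bound for $\Delta$, and an upper bound for $\beta$. They do not depend on $\delta,\rho,t$ or $N$. In particular, the choice $\rho=\max_{n\le N}\gamma_j$ of [CGL] is allowed, uniformly as it tends to infinity.

**Theorem.** *Assume (2). Let $N\ge2$ and $M\ge1$, and let $t\le t_0^-$ or $t\ge t_0^+$.*

*(a) Only $\mathbf N_1$ and $\mathbf M_2$ contribute to (3) and (4). We have $P_\infty u^{\rm mod}=U$, and for every $\rho>0$,*
$$|P_\rho u^{\rm mod}(x,t)-U(x,t)|\le\frac{C_M\,\delta^3(1+\rho)^{-M}}{1+|t|}.\tag{5}$$

*(b) There is a constant $\eta>0$ such that, if $\rho\delta\le\eta$, then (1) is uniquely solvable for $|\omega|\le\rho$, and*
$$|P_\rho u^{\rm sca}(x,t)-U(x,t)|\le\frac{C_M\,\delta^3(1+\rho)^{-M}+C\delta^5}{1+|t|}.\tag{6}$$

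The statement in [CGL] is that, for some $M\ge1$, the error is $O(\delta^4\rho^{-M})$ for $t\le t_0^-$ and $O(\delta^4\rho^{-M}/t)$ for $t\ge t_0^+$. In that form, our theorem reads as follows.

**Corollary.** *Let $\rho\delta\le\eta$.*

*(i) The error is $O(\delta^3\rho^{-M}/(1+|t|))$, with every $M$ for $u^{\rm mod}$ and with $M=2$ for $u^{\rm sca}$.*

*(ii) If also $\rho\ge\delta^{-\sigma}$ for a fixed $\sigma>0$, the error is $O(\delta^4\rho^{-M}/(1+|t|))$, with every $M$ for $u^{\rm mod}$ and with $M=1$ for $u^{\rm sca}$.*

*Proof.* We have $\delta^5\le\eta\delta^4\rho^{-1}\le\eta^2\delta^3\rho^{-2}$. For (ii), apply the theorem with $M+\lceil1/\sigma\rceil$ in place of $M$, and use $\rho^{-\lceil1/\sigma\rceil}\le\delta$. ∎

For large $\rho$, case (ii) includes the largest admissible particle, $\delta=\eta/\rho$.

The two differences from [CGL] arise as follows.

- **The sign.** That paper has $-U$ in place of $U$. Its lower contour runs clockwise, but the residues are multiplied by $+2\pi i$.
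- **The power of $\delta$.** Its factor $\delta^4$ comes from the area of $\partial D\times\partial D$. The accompanying constant contains two normalised eigenfunctions, each of size $\delta^{-1}$, so the estimate obtained there is really of order $\delta^2$. If constants may depend on $\delta$ in this way, (i) already gives the printed bound, with no lower bound on $\rho$.

## 3. Two tools

Let $h$ be a $C^1$ function of real $\omega$ with values in a normed space. Write $h\prec\varepsilon$ if
$$\|h(\omega)\|+\|h'(\omega)\|\le C\varepsilon(1+|\omega|)^m$$
for some fixed $m$. If $h_1\prec\varepsilon_1$ and $h_2\prec\varepsilon_2$, then $h_1h_2\prec\varepsilon_1\varepsilon_2$.

**Lemma 1.** *If $h\prec\varepsilon$ on a closed interval $J\subset\{|\omega|\ge r\}$, where $r\ge0$, then*
$$\Big|\int_Jf(\omega)h(\omega)e^{-i\omega t}d\omega\Big|\le\frac{C_M\,\varepsilon\,(1+r)^{-M}}{1+|t|}.$$

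*Proof.* Since $f$ is a Schwartz function, $|fh|+|(fh)'|\le C_M\varepsilon(1+|\omega|)^{-M-2}$. Estimate the integral directly if $|t|\le1$, and integrate by parts once if $|t|>1$. ∎

The second tool is Stokes' formula. With $r=|y|$ and $\Pi=yy^\top/r^2$,
$$\Gamma^\omega(y)=-\frac1{4\pi r}\Big[\frac{e^{i\omega r/c_p}}{c_p^2}\Pi+\frac{e^{i\omega r/c_s}}{c_s^2}(I-\Pi)+(3\Pi-I)\int_{1/c_p}^{1/c_s}\theta e^{i\omega r\theta}d\theta\Big].\tag{7}$$
To check it, insert the identities
$$\frac{e^{i\omega r/c_p}-e^{i\omega r/c_s}}r=-i\omega\int_{1/c_p}^{1/c_s}e^{i\omega r\theta}d\theta,\qquad\nabla\nabla e^{i\omega r\theta}=\Big(\frac{i\omega\theta}r(I-\Pi)-\omega^2\theta^2\Pi\Big)e^{i\omega r\theta}$$
in the definition of $\Gamma^\omega$, and integrate the $\theta^2$ term by parts.

Thus $\Gamma^\omega(y)$ is a superposition of exponentials $e^{i\omega t}$ with $r/c_p\le t\le r/c_s$. Differentiation in $y$ only brings down powers of $\omega$. This gives:

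**(S)** *For $d\le|y|\le1/d$, the matrix $\Gamma^\omega(y)$ and each of its $y$-derivatives is $\prec1$, is entire in $\omega$, and is the Fourier transform of a distribution supported in $[\,|y|/c_p,\ |y|/c_s\,]$.*

## 4. Proof of part (a)

**Step 1: two families.** Write $a_z=a_1+a_2$, where $a_1$ is a multiple of $I$ and $a_2$ is trace-free. Then $(\mathsf Ca_1)\nu$ is a multiple of $X$, so it lies in $\mathbf N_1$. Also $(\mathsf Ca_2)\nu=2\mu a_2X$ is the gradient of a harmonic quadratic, so it lies in $\mathbf M_2$. By orthogonality, $g_j=0$ except for the six basis fields of these two spaces. From now on $j$ denotes one of these six, so $\kappa_j\ge\kappa_*$.

**Step 2: exact inversion.** We have
$$g_j=(1-c)f\cdot\langle(\mathsf Ca_z)\nu,\varphi_j\rangle\cdot S^\omega\varphi_j(x).$$
The first factor is the transform of $(1+\alpha+\beta\partial_t)\hat f$. Products of transforms correspond to convolutions. So by (S), $g_j$ is the transform of a smooth function $\hat g_j$ supported in
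$$[0,\ell]+\Big[\frac{|z-s|}{c_p},\frac{|z-s|}{c_s}\Big]+\Big[\frac{|x-z|-\delta}{c_p},\frac{|x-z|+\delta}{c_s}\Big]\subset[t_0^-,t_0^+].$$
Since $(\gamma_j-i\omega)^{-1}=\int_0^\infty e^{-(\gamma_j-i\omega)r}dr$, Fubini's theorem gives
$$\int_{\mathbb R}\frac{g_j(\omega)}{\tau_j(\omega)}e^{-i\omega t}d\omega=\frac{e^{-\gamma_jt}}{\beta\kappa_j}\int_{-\infty}^te^{\gamma_jt'}\hat g_j(t')\,dt'.$$
The last integral is $0$ for $t\le t_0^-$. For $t\ge t_0^+$ it covers the whole support of $\hat g_j$, so it equals $2\pi g_j(-i\gamma_j)$. Summing over $j$ gives $P_\infty u^{\rm mod}=U$.

**Step 3: truncation.** Put $\zeta=1/(1-c)$. For real $\omega$ we have $|\zeta|\le1/(1+\alpha)$ and $|\zeta'|\le\beta$. By (2),
$$\frac{1-c}{\tau_j}=\frac1{\kappa_j-\zeta}\prec1.$$
By Cauchy–Schwarz, $\|\varphi_j\|_{L^1(\partial D)}\le\sqrt{4\pi}\,\delta$. Moreover $\varphi_j$ is linear in $X$, so it has mean zero. Hence (S) gives
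$$\langle(\mathsf Ca_z)\nu,\varphi_j\rangle\prec\delta,\qquad S^\omega\varphi_j(x)=\int_{\partial D}\big(\Gamma^\omega(x-y)-\Gamma^\omega(x-z)\big)\varphi_j(y)\,dS\prec\delta^2 .$$
Thus $u^{\rm mod}=fh$ with $h\prec\delta^3$. Lemma 1, applied on $(-\infty,-\rho]$ and $[\rho,\infty)$, proves (5). ∎

This completes the proof for the field treated in [CGL].

## 5. Proof of part (b)

We compare the exact field with $u^{\rm mod}$. Let $H=\{\nabla^sv:v\in H^1(D)^3\}$, which is closed in $L^2$ by Korn's inequality. We use the symmetric bilinear form $[e,e']=\int_D\mathsf Ce:e'$ and the Hilbert norm $\|e\|^2=[e,\bar e]$. Define
$$G_\omega e=\nabla^s\big(\Gamma^\omega*\operatorname{div}(1_D\mathsf Ce)\big)\big|_D .$$
Let $\kappa^{(1)}$ and $\kappa^{(2)}$ be the values of $\kappa$ on $\mathbf N_1$ and $\mathbf M_2$.

We use one more classical static fact [AJKKY, §2]. The map $S^0$ is bounded from $H^{-1/2}(\partial D)^3$ to $H^1(D)^3$, and its trace maps onto $H^{1/2}(\partial D)^3$.

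**Lemma 2.**

*(i) $G_0$ is bounded and self-adjoint on $H$, and $G_0\ge\kappa_*$.*

*(ii) $G_0$ acts as $\kappa^{(1)}$ on constant multiples of $I$, and as $\kappa^{(2)}$ on constant trace-free strains.*

*(iii) If $|\omega|\delta\le1$, then $G_\omega$ maps $H$ to $H$, with $\|G_\omega-G_0\|\le C\omega^2\delta^2$ and $\|\partial_\omega G_\omega\|\le C|\omega|\delta^2$.*

*Proof.* (i) The field $w=\Gamma^0*\operatorname{div}(1_D\mathsf Ce)$ is the decaying finite-energy solution of $Lw=\operatorname{div}(1_D\mathsf Ce)$. Testing with the field $w'$ associated with $e'$ gives
$$[e,G_0e']=\int_{\mathbb R^3}\mathsf C\nabla^sw:\nabla^sw'.$$
So the real operator $G_0$ is symmetric. Taking $e'=\bar e$ gives $\|G_0\|\le1$.

If $e=\nabla^sv$ with $v\in H_0^1(D)^3$, then $w$ is $v$ extended by zero, so $G_0e=e$. If instead $Lv=0$ in $D$ and $v$ has traction $\psi$, then $\operatorname{div}(1_D\mathsf Ce)=-\psi\,dS$, so
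$$G_0e=-\nabla^sS^0\psi.\tag{8}$$
The traction of $S^0\varphi_j$ is $-\kappa_j\varphi_j$, for every basis field $\varphi_j$. Thus $e_j=\nabla^sS^0\varphi_j$ satisfies $G_0e_j=\kappa_je_j$. By Green's formula a solution with zero traction has zero strain, so $e_j=0$ when $\kappa_j=0$.

Every $v\in H^1(D)^3$ is the sum of an element of $H_0^1(D)^3$ and a single layer potential. Hence the eigenvectors just found span a dense subspace of $H$. Their eigenvalues are all at least $\kappa_*$, which proves (i).

(ii) Let $e$ be a constant strain of type $l\in\{1,2\}$. By Step 1 of §4, $\psi=(\mathsf Ce)\nu$ lies in $\mathbf N_1$ or $\mathbf M_2$ respectively. The fields $-S^0\psi$ and $y\mapsto\kappa^{(l)}ey$ solve $Lv=0$ in $D$ with the same traction $\kappa^{(l)}\psi$. They therefore have the same strain, and (8) gives the claim.

(iii) Expanding the exponentials in (7) gives
$$\Gamma^\omega(y)=\sum_{n\ge0}\frac{(i\omega)^n}{n!}|y|^{n-1}(A_nI+B_n\Pi),\qquad|A_n|+|B_n|\le C^{n+1}.$$
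Here $-4\pi B_1=c_p^{-3}-c_s^{-3}+3\int_{1/c_p}^{1/c_s}\theta^2d\theta=0$, so the term $n=1$ is constant in $y$. The terms $n\ge2$ are homogeneous of degree at least one, so their distributional second derivatives are locally integrable. For $|\omega||y|\le2$ we obtain
$$|\nabla^2(\Gamma^\omega-\Gamma^0)(y)|\le C\omega^2/|y|,\qquad|\partial_\omega\nabla^2\Gamma^\omega(y)|\le C|\omega|/|y|.$$
Now apply Young's convolution inequality, using $\int_{|y|<2\delta}|y|^{-1}dy=8\pi\delta^2$. ∎

**Solving (1).** Put $e=(1-c)\nabla^s(u^{\rm in}+u^{\rm sca})|_D\in H$. Then (1) is equivalent to
$$u^{\rm sca}=\Gamma^\omega*\operatorname{div}(1_D\mathsf Ce),\qquad(G_\omega-\zeta)e=-fa.$$
By Lemma 2(i) and (2), $R_0=(G_0-\zeta)^{-1}$ has norm at most $1/\Delta$ for all real $\omega$. Choose $\eta\le1$ so that $\|G_\omega-G_0\|\le\Delta/2$ for $|\omega|\delta\le\eta$. In this range $R=(G_\omega-\zeta)^{-1}$ exists and has norm at most $2/\Delta$. This proves unique solvability.

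Differentiating the inverses and using the resolvent identity gives, in the same range,
$$R\prec1,\qquad R_0\prec1,\qquad R-R_0=-R(G_\omega-G_0)R_0\prec\delta^2.$$

**Comparing the fields.** Fix a real unit vector $q$. Put $b(y)=\nabla_y^s(\Gamma^\omega(x-y)q)$ and $b_z=b(z)$. Integration by parts gives
$$q\cdot u^{\rm sca}(x,\omega)=-[e,b]=f\,[Ra,b].$$
The divergence theorem gives $q\cdot S^\omega((\mathsf Ca_l)\nu)(x)=[a_l,b]$. So Step 1 of §4 and Lemma 2(ii) yield
$$q\cdot u^{\rm mod}(x,\omega)=f\sum_{l=1}^2\frac{[a_l,b]}{\kappa^{(l)}-\zeta}=f\,[R_0a_z,b].\tag{9}$$
Since $R_0$ is symmetric for $[\cdot,\cdot]$,
$$[Ra,b]-[R_0a_z,b]=[(R-R_0)a,b]+[R_0(a-a_z),b-b_z]+[a-a_z,R_0b_z].$$

In the norm of $H$, (S) gives $a,b\prec\delta^{3/2}$ and $a-a_z,\ b-b_z\prec\delta^{5/2}$. So the first two terms on the right are $\prec\delta^5$.

In the third term, $R_0b_z$ is a constant matrix with entries $\prec1$, by Lemma 2(ii). Also $\int_D(a-a_z)\prec\delta^5$, because the linear Taylor term of $a$ integrates to zero over the ball. So this term is $\prec\delta^5$ too.

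Thus $u^{\rm sca}-u^{\rm mod}=fh$ with $h\prec\delta^5$ on $[-\rho,\rho]$. Lemma 1 with $r=0$, together with (5), proves (6). ∎

## 6. The corrections are necessary

Let $\gamma^{(l)}$ be the decay rate belonging to $\kappa^{(l)}$.

**Proposition.** *Fix $\alpha,\beta$ satisfying (2), and fix $\rho>0$. Take $\hat f\ge0$ not identically zero, $x=s$ and $p=(z-s)/|z-s|$, with $\gamma^{(1)}|z-s|\ne c_p$. Let $u$ be $u^{\rm mod}$ or $u^{\rm sca}$, and let $\delta\to0$.*

*(i) For all real $t$ outside a discrete set, $\delta^{-3}p\cdot P_\rho u(x,t)$ has a nonzero limit. In particular, $P_\rho u$ is not $O(\delta^4)$ for $t\le t_0^-$.*

*(ii) For every large $t$, $\delta^{-3}p\cdot U(x,t)$ has a positive limit. In particular, $U$ cannot be replaced by $-U$ in the Theorem or the Corollary.*

*Proof.* Take $q=p$. Then $b=a$, since $\Gamma^\omega$ is even. Taking the divergence of the Kupradze matrix gives
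$$\operatorname{tr}a_z=-\frac1{4\pi c_p^2}\,\frac d{dr}\frac{e^{i\omega r/c_p}}r\Big|_{r=|z-s|}.$$
So $a_1\ne0$ at $\omega=0$ and at $\omega=-i\gamma^{(1)}$.

Put $Q_l(\omega)=\frac{4\pi}3f(\omega)\,\mathsf Ca_l:a_l$. On the imaginary axis $f>0$ and $a_z$ is real, so $Q_l\ge0$ there. Moreover $Q_1(0)>0$ and $Q_1(-i\gamma^{(1)})>0$.

By (9) and the comparison in §5, uniformly on $[-\rho,\rho]$,
$$\delta^{-3}p\cdot u(x,\omega)\longrightarrow\sum_{l=1}^2\frac{Q_l(\omega)}{\kappa^{(l)}-\zeta(\omega)}.$$
The limit is continuous, and it is positive at $\omega=0$. Its truncated inverse transform is therefore a nonzero entire function of $t$. This proves (i).

Since $1-c(-i\gamma^{(l)})=1/\kappa^{(l)}$, formula (4) gives
$$\delta^{-3}p\cdot U(x,t)\longrightarrow\sum_{l=1}^2\frac{2\pi}{\beta(\kappa^{(l)})^2}\,Q_l(-i\gamma^{(l)})\,e^{-\gamma^{(l)}t}>0.$$
If the estimates held with both signs, the cutoff $\eta/\delta$ would give $U=o(\delta^3)$. This proves (ii). ∎

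**Remark (perturbed denominators).** In [CGL, Proposition 3.10] the modal sum is first written with denominators $\tilde\tau_j=\langle\mathcal A\varphi_j,\varphi_j\rangle$. These are replaced by $\tau_j$ when the residues are computed. After decreasing $\eta$, the bound (6) holds for that version of the sum too.

To see this, rescale to the unit ball and put $k=\omega\delta$. Let $\Lambda(w)=\sum_n\Lambda_nw^n$ be the Dirichlet-to-traction map of $L+w$, which is analytic near $w=0$. By the jump relation, the operator of [CGL] is $\mathcal A=(c\Lambda(k^2/c)-\Lambda(k^2))S^k-I$. We have
$$\frac{c\Lambda(k^2/c)-\Lambda(k^2)}{c-1}=\Lambda_0-\sum_{n\ge2}\Lambda_nk^{2n}(c^{-1}+\dots+c^{1-n}).$$
The term of $S^k$ that is linear in $k$ takes values in the constant fields, which $\Lambda_0$ annihilates. Since $|c|\ge\alpha>4$, it follows that $\zeta(\tilde\tau_j-\tau_j)$ is $O(\omega^2\delta^2)$ and is $\prec\delta^2$, for each of the six contributing $j$. So the factor $(\kappa_j-\zeta)^{-1}$ in Step 3 of §4 changes by a term $\prec\delta^2$. The sum therefore changes by $fh$ with $h\prec\delta^5$, and Lemma 1 applies.
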